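\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lema]{Definition}
\newtheorem{Rem}[lema]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\toba}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Alg}{\operatorname{Alg}}
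\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\fd}{finite dimensional}

\begin{document}

\title[Morita classes and central liftings]{On the Morita class and the central liftings of a Nichols algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two bosonizations of \fd{} Nichols algebras over semisimple Hopf algebras are Morita equivalent exactly when the Nichols algebras differ by reflections and a braided equivalence. The proof also describes the simple and the projective modules over all central liftings. For a simple Yetter-Drinfeld module, deforming an invariant top relation always gives a semisimple algebra; for instance, the fifth Fomin-Kirillov algebra deforms to the algebra of matrices of size $2880$. In this situation the simple modules over the Drinfeld double have palindromic Hilbert series, and their lowest and highest weights are matched by a braided autoequivalence.
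\end{abstract}

\maketitle

\section*{Introduction}

Let $\ku$ be an algebraically closed field of characteristic 0. The Lifting Method \cite{AS} builds non-semisimple \fd{} Hopf algebras from a semisimple Hopf algebra $H$ and a Yetter-Drinfeld module $V$ over $H$, by deforming the bosonization $\toba(V)\#H$. Andruskiewitsch and Vay \cite{AV} proposed to study these deformations through their modules, in the spirit of Lie theory. They did so for the Hopf algebras of dimension 72 with coradical $\ku^{\Sn_3}$, and found that all of them lie in a single Morita class. Their work leads to two general questions.

\bigbreak
$\bullet$ \emph{How much of $(H,V)$ does the Morita class remember?} Reflections of $V$ do not change the class \cite{HS1,BLS}. The converse would be the analogue of the conjugacy of Borel subalgebras.

\bigbreak
$\bullet$ \emph{What are the simple modules over a deformation?} For quantum Borel algebras at roots of unity, the answer is governed by the Weyl group \cite{DL,DP}. Over non-abelian groups, the known results come from explicit computations with the smallest Nichols algebras, see \cite{AV,PV1,HV,AH}. Heckenberger and Vendramin \cite{HV} found that, in dimensions 12 and 72, generic deformations of the Nichols algebra are semisimple.

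\bigbreak
We treat both questions with one argument. After the preliminaries in Section \ref{sect:prelim}, we show in Section \ref{sect:chevalley} that a Morita equivalence between finite tensor categories with the Chevalley property restricts to a Morita equivalence between their semisimple parts.

The main results are in Sections \ref{sect:conjugacy} and \ref{sect:modules}. Theorem \ref{thm:conjugacy} answers the first question completely: the Morita class determines the braided category of Yetter-Drinfeld modules over $H$, and it determines $V$ up to reflections. Theorem \ref{thm:central} extends the form of the answer in \cite{DL,DP} to the central liftings of an arbitrary \fd{} Nichols algebra. Theorem \ref{thm:semisimple} shows that, for $V$ simple, the deformation of an invariant top relation is semisimple. We obtain in this way the Wedderburn decomposition of deformations of the Nichols algebras of dimensions $1280$, $326592$ and $8294400$, and all simple modules over the copointed liftings of the first two. Non-central liftings, such as the non-graded algebras of \cite{AV}, are outside the scope of Section \ref{sect:modules}.

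Section \ref{sect:double} concerns the Drinfeld double. Pogorelsky and Vay \cite{PV3} asked whether the bijection between highest and lowest weights comes from a braided autoequivalence, as it does in dimension 12. The case of dimension 72 was recently studied by computer in \cite{FG}, where the Hilbert series of the simple modules were found to be palindromic. Theorem \ref{thm:double} establishes both properties under the hypotheses of Theorem \ref{thm:semisimple}.

Two of our tools have antecedents. Filtering a module algebra to reach a coideal subalgebra is a method of \cite{EO,Mo}, and the fibers over a central Hopf subalgebra are regarded as module categories in \cite{MWY}. No classification of Nichols algebras is used.

\subsection*{Conventions}

\

We follow \cite{EGNO} for tensor categories. Modules are \fd{}. Two \fd{} Hopf algebras are \emph{Morita equivalent} if their tensor categories of modules are so. This happens if and only if their categories of Yetter-Drinfeld modules are braided equivalent \cite[8.12]{EGNO}; in particular, it holds for cocycle deformations. We write ${}_A\cD$, $\cD_A$ and ${}_A\cD_A$ for the left modules, right modules and bimodules over an algebra $A$ in $\cD$. The subcategory of semisimple objects of $\cM$ is $\cM_0$.

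Throughout, $H$ is a semisimple Hopf algebra and $\cY=\cZ(\Rep H)=\Rep D(H)$ is its category of Yetter-Drinfeld modules. It is a fusion category, with braiding $c$. All Nichols algebras are \fd{}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Morita contexts}

\

A \emph{Morita context} between finite tensor categories $\cA$ and $\cA'$ is an indecomposable finite multitensor category
$$\cG=\begin{pmatrix}\cA&\cM\\ \cM^*&\cA'\end{pmatrix}.$$
Equivalently, $\cM$ is an invertible $(\cA,\cA')$-bimodule category. We shall use the following facts, see \cite{EO}, \cite[Chapters 6 and 7]{EGNO}, \cite{Sch} and \cite{KZ}.

\begin{itemize}
\item[(M1)] Let $0\neq M\in\cM$. Then $Q=M\ot M^*$ is an algebra in $\cA$ with $\Hom(X,Q)\simeq\Hom(X\ot M,M)$, and $Y\mapsto M\ot Y\ot M^*$ is a tensor equivalence $\cA'\to{}_Q\cA_Q$.

\smallbreak
\item[(M2)] Let $A$ be an indecomposable separable algebra in $\cA$. The bimodules over $A\oplus\uno_{\cA'}$ in $\cG$ form a Morita context between ${}_A\cA_A$ and $\cA'$, with bimodule category ${}_A\cM$. One has $\FP{}_A\cA_A=\FP\cA$, and the Frobenius-Perron dimension of $Y$ in ${}_A\cA_A$ is $\FP Y/\FP A$.

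\smallbreak
\item[(M3)] The projections of $\cZ(\cG)$ to $\cZ(\cA)$ and $\cZ(\cA')$ are braided equivalences. The functors $L\mapsto L\ot-$ and $L'\mapsto-\ot L'$ identify these two centers with the category of bimodule endofunctors of $\cM$. The resulting equivalence $\cZ(\cA)\to\cZ(\cA')$ is said to be \emph{induced by $\cM$}.

\smallbreak
\item[(M4)] If $F:\cC'\to\cC$ is a surjective tensor functor between fusion categories, then $\FP\cC\le\FP\cC'$, with equality only if $F$ is an equivalence.
\end{itemize}

Since $\ku$ has characteristic 0, an algebra $A$ in a fusion category $\cC$ is separable whenever $\cC_A$ is semisimple \cite{ENO}.

\begin{lema}\label{le:stable}
Let $\cM$ be a finite module category over a fusion category $\cC$. Then $\cM_0$ is stable under the action of $\cC$.
\end{lema}

\begin{proof}
Write $\cM=\cC_\Lambda$ and let $I$ be the largest nilpotent ideal of $\Lambda$. It annihilates the simple modules. By \cite{CST}, an algebra without non-zero nilpotent ideals in a finite tensor category is exact. As $\cC$ is fusion, $\cC_{\Lambda/I}$ is semisimple. Hence $\cM_0=\cC_{\Lambda/I}$.
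\end{proof}

For $\cC=\Rep H$, this is the known stability of the Jacobson radical of a \fd{} $H$-module algebra \cite{Li}.

\subsection{Hopf algebras in the center}

\

Let $\cD$ be a finite tensor category and $R$ a Hopf algebra in $\cZ(\cD)$. The left $R$-modules in $\cD$ form a finite tensor category $\cD(R)$, which contains $\cD$ as the subcategory of trivial modules. For example, $(\Rep H)(R)=\Rep(R\#H)$.

Let $A$ be an indecomposable exact algebra in $\cD$. By \cite{Sch}, $\Theta(Z)=Z\ot A$ defines a braided equivalence $\Theta:\cZ(\cD)\to\cZ({}_A\cD_A)$.

\begin{lema}\label{le:transport}
${}_A\cD(R)_A\simeq({}_A\cD_A)(\Theta R)$ as tensor categories.
\end{lema}

\begin{proof}
If $P$ is an $A$-bimodule, then $\Theta R\ot_AP=R\ot P$, where the left action of $A$ passes $R$ by the half-braiding. Thus an action of $\Theta R$ on $P$ is an action of $R$ for which $A\ot P\to P$ and $P\ot A\to P$ are $R$-linear. On both sides, the action on $P\ot_AP'$ is given by the comultiplication of $R$.
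\end{proof}

Let $B$ be a Hopf algebra in $\cY$. We shall often work in $\cY(B)=\Rep(B\#D(H))$. For $Y\in\cY(B)$ and $X\in\cY$, the map $c_{Y,X}$ is $B$-linear. So, if $Q$ is an algebra in $\cY(B)$, then $X\ot Q$ is a $Q$-bimodule, the left action being defined through $c_{Q,X}$. In this way $\cY$ maps centrally to $\cY(B)$ and to ${}_Q\cY(B)_Q$. A tensor functor respecting these central functors is said to be \emph{over $\cY$}.

Let $\YD(B)$ be the category of Yetter-Drinfeld modules over $B$ in $\cY$. It is the centralizer of $\cY$ in $\cZ(\cY(B))$, and it is braided equivalent to $\cZ(\Rep(B\#H))$.

\subsection{Reflections}\label{subsect:reflections}

\

Let $V=V_1\oplus\dots\oplus V_\theta\in\cY$, with $V_i$ simple. We recall three results.

\medbreak
$\bullet$ The simple objects of $\YD(\toba(V))$ are parametrized by the simple objects $\lambda$ of $\cY$. The one attached to $\lambda$ is graded, $L_V(\lambda)=L^0\oplus\dots\oplus L^n$ with $L^n\ne0$. As a $\toba(V)$-module it has head $L^0=\lambda$, its \emph{highest weight}, and simple socle $L^n$, its \emph{lowest weight}. See \cite{PV2,Va}.

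\medbreak
$\bullet$ Fix $i$ and put $N=\toba(V_i)$. For $j\neq i$ one has $W_j:=\ad N(V_j)\simeq L_{V_i}(V_j)$, and
\begin{equation}\label{eq:splitting}
\toba(V)\simeq\toba(W)\#N,\qquad W=\bigoplus_{j\ne i}W_j\in\YD(N).
\end{equation}
Let $V'_j$ be the lowest weight of $W_j$. The $i$-th \emph{reflection} of $V$ is $R_iV=V_i^*\oplus\bigoplus_{j\ne i}V_j'$. There is a braided equivalence $\YD(\toba(V))\to\YD(\toba(R_iV))$ that preserves the underlying graded objects of $\cY$, when $\deg V_i^*=-\deg V_i$. See \cite{AHS}, \cite[Sections 7 and 8]{HS1} and \cite{BLS}.

\medbreak
$\bullet$ Given $\mathbf i=(i_1,\dots,i_\ell)$, set $V^{(0)}=V$, $V^{(r)}=R_{i_r}V^{(r-1)}$ and
$$R_{\mathbf i}V=V^{(\ell)},\qquad d(\mathbf i)=\prod_{r=1}^{\ell}\dim\toba\big(V^{(r-1)}_{i_r}\big).$$
If $\mathbf i$ is a reduced expression of an element $w$ of the Weyl groupoid ending at $V$, we write $d(w)=d(\mathbf i)$. This is the product of the dimensions of the Nichols algebras of the positive roots inverted by $w$. By \cite{HS2}, every $\Z^\theta$-graded one-sided coideal subalgebra of $\toba(V)$ in $\cY$ has dimension $d(w)$ for some $w$.

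\medbreak
Braided equivalences commute with reflections. The Weyl groupoid and the numbers $d(w)$ do not change if $V$ is replaced by its dual or by its image under a braided equivalence.

\section{Morita equivalences and the Chevalley property}\label{sect:chevalley}

A finite tensor category $\cA$ has the \emph{Chevalley property} if $\cA_0$ is a tensor subcategory. This holds for $\Rep(\toba(V)\#H)$, where $\cA_0=\Rep H$.

In this section we fix a Morita context such that \emph{both} $\cA$ and $\cA'$ have the Chevalley property, and we put $\cC=\cA_0$, $\cC'=\cA'_0$. By Lemma \ref{le:stable}, $\cM_0$ is a $(\cC,\cC')$-bimodule category.

\begin{lema}\label{le:transitive}
$\cM_0$ is indecomposable as a left $\cC$-module category, and also as a right $\cC'$-module category.
\end{lema}

\begin{proof}
Let $M,M'\in\cM$ be simple. Then $M'$ is a quotient of $(M'\ot M^*)\ot M$. Since the tensor product is exact, $M'$ is a composition factor of $X\ot M$ for some composition factor $X$ of $M'\ot M^*$. It is a direct summand by Lemma \ref{le:stable}. The other side is analogous.
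\end{proof}

\begin{thm}\label{thm:chevalley}
The $(\cC,\cC')$-bimodule category $\cM_0$ is invertible.
\end{thm}

\begin{proof}
Fix a simple $M\in\cM$ and let $A=\soc(M\ot M^*)$. It is a subalgebra, because $\cC$ is closed under tensor products. By (M1) it is the internal endomorphism algebra of $M$ in the $\cC$-module category $\cM_0$. By Lemma \ref{le:transitive}, $X\mapsto X\ot_AM$ is an equivalence $\cC_A\to\cM_0$. In particular, $A$ is indecomposable and separable.

Consider the Morita context between ${}_A\cA_A$ and $\cA'$ given by (M2). We claim that an object of ${}_A\cM$ is semisimple if and only if it is semisimple in $\cM$. Indeed, a simple $A$-module is a quotient of $A\ot M'$ with $M'\in\cM$ simple, so it lies in $\cM_0$ by Lemma \ref{le:stable}. Conversely, an exact sequence of $A$-modules that splits in $\cM$ splits in ${}_A\cM$, by separability. The same argument applies to bimodules. Hence ${}_A\cA_A$ has the Chevalley property, its semisimple part is ${}_A\cC_A$, and
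\begin{equation}\label{eq:free}
{}_A\cC_A\longrightarrow({}_A\cM)_0,\qquad X\longmapsto X\ot_AM,
\end{equation}
is an equivalence of left module categories.

The right action of $\cC'$ on $({}_A\cM)_0$ commutes with the left action. By \eqref{eq:free}, it is given by a tensor functor $F:\cC'\to{}_A\cC_A$. That is, there are natural isomorphisms, compatible with tensor products,
\begin{equation}\label{eq:half}
M\ot X'\simeq F(X')\ot_AM,\qquad X'\in\cC'.
\end{equation}
Now apply Lemma \ref{le:transitive} to the \emph{new} context. It says that every simple object of ${}_A\cM$ is a summand of some $M\ot X'$. Thus $F$ is surjective, and
$$\FP\cC=\FP{}_A\cC_A\le\FP\cC'.$$
Exchanging $\cA$ and $\cA'$ gives the opposite inequality. So $F$ is an equivalence by (M4). Since ${}_A\cC_A$ is the dual of $\cC$ with respect to $\cM_0$, this is the assertion.
\end{proof}

We denote by $\Phi:\cZ(\cC)\to\cZ(\cC')$ the braided equivalence induced by $\cM_0$. It is the composition of $\Theta$ with the inverse of the equivalence of centers given by $F$.

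Applied to categories of comodules, the theorem gives the following.

\begin{cor}
If two \fd{} Hopf algebras are Morita equivalent and their coradicals are Hopf subalgebras, then their coradicals are Morita equivalent.\qed
\end{cor}

\section{Morita equivalences between bosonizations of Nichols algebras}\label{sect:conjugacy}

\subsection{Module algebras with trivial invariants}

\

Let $B=\toba(V)$ be as in Subsection \ref{subsect:reflections}. Let $B^\vee=\Hom(B,\ku)$ be the image of $\uno$ under the right adjoint of the forgetful tensor functor $\cY(B)\to\cY$. It is an algebra in $\cY(B)$, namely $\toba(V^*)$ with $V$ acting by skew derivations. Its subalgebras in $\cY(B)$ are one-sided coideal subalgebras of $\toba(V^*)$. The subalgebra generated by $V_i^*$ is $N^\vee$, where $N=\toba(V_i)$, and $B$ acts on it through the projection $B\to N$.

We need the following categorical form of the partial dualization of \cite{HS1,BLS}.

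\begin{lema}\label{le:reflection}
There is a tensor equivalence ${}_{N^\vee}\cY(B)_{N^\vee}\simeq\cY(\toba(R_iV))$ over $\cY$.
\end{lema}

\begin{proof}
Put $\cD=\cY(N)$ and $N'=\toba(V_i^*)$. By the fundamental theorem of Hopf modules, the functor of $N$-invariants is a tensor equivalence ${}_{N^\vee}\cD_{N^\vee}\to\cY(N')$ over $\cY$. This is the braided version of the duality between the modules over a Hopf algebra and over its dual, cf. \cite{BD}.

Being compatible with $\cY$, the associated $\Theta$ restricts to a braided equivalence $\YD(N)\to\YD(N')$. It preserves the underlying graded objects of $\cY$, because $(Z\ot N^\vee)^N\simeq Z$. Thus $\Theta W_j$ is simple and has the same homogeneous components as $W_j$. As $V_i^*$ has negative degree, $\Theta W_j\simeq L_{V_i^*}(V_j')$. Then \eqref{eq:splitting}, applied to $R_iV$, gives $\toba(\Theta W)\#N'\simeq\toba(R_iV)$.

Finally, $\cY(B)=\cD(\toba(W))$ by \eqref{eq:splitting}, and we conclude by Lemma \ref{le:transport}.
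\end{proof}

We write $\Ext_{Q\text{-}Q}$ for the extension groups in ${}_Q\cY(B)_Q$. Since $B^+/(B^+)^2=V$, we have
\begin{equation}\label{eq:ext}
\Ext^1_{\cY(B)}(\uno,X)\simeq\Hom_\cY(V,X),\qquad X\in\cY.
\end{equation}

\begin{prop}\label{prop:algebra}
Let $Q$ be an algebra in $\cY(B)$ with $Q^B=\ku$. Then
\begin{itemize}
\item[(a)] $\dim Q=d(w)$ for some element $w$ of the Weyl groupoid.
\item[(b)] There is a sequence $\mathbf i$ such that $\dim Q=d(\mathbf i)$ and, for all $X\in\cY$,
$$\dim\Ext^1_{Q\text{-}Q}(Q,X\ot Q)\le\dim\Hom_\cY(R_{\mathbf i}V,X).$$
\end{itemize}
\end{prop}

\begin{proof}
Choose positive integers $n_1,\dots,n_\theta$ such that $\nu\mapsto\sum n_i\nu_i$ is injective on the finite set of $\Z^\theta$-degrees of $B$. Let $B=\bigoplus B_n$ be the grading with $\deg V_i=n_i$, and set
$$Q_n=\{a\in Q: B_m\cdot a=0\text{ for all }m>n\}.$$
These are subobjects in $\cY$, with $Q_0=\ku$ and $B_m\cdot Q_n\subseteq Q_{n-m}$. Also $Q_nQ_{n'}\subseteq Q_{n+n'}$, since the comultiplication of $B$ is homogeneous. Hence $K=\gr Q$ is a graded algebra in $\cY(B)$. If $a\in Q_n-Q_{n-1}$, then $0\ne B_n\cdot a\subseteq Q_0$. It follows that $K^B=K_0=\ku$.

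By adjunction, the augmentation $K\to K_0$ gives a morphism of graded algebras $K\to B^\vee$ in $\cY(B)$. It is injective on the socle $K^B$, so it is injective. By the choice of the $n_i$, its image is $\Z^\theta$-graded. This proves (a).

We prove (b) by induction on $\dim Q$, for all $V$ at once. If $Q=\ku$, take $\mathbf i$ empty and use \eqref{eq:ext}. Assume that $Q\ne\ku$. We have
\begin{equation}\label{eq:semicont}
\dim\Ext^1_{Q\text{-}Q}(Q,X\ot Q)\le\dim\Ext^1_{K\text{-}K}(K,X\ot K).
\end{equation}
Indeed, ${}_Q\cY(B)_Q$ is the category of modules over the diagonal crossed product of $Q\ot Q^{\mathrm{op}}$ with $B\#D(H)$. Filter this algebra using the $Q_n$ and placing $B_m\#D(H)$ in degree $-m$. The associated graded algebra is the analogous crossed product for $K$. The modules $Q$ and $X\ot Q$ are filtered, with associated graded modules $K$ and $X\ot K$. So the bar complex computing the right side of \eqref{eq:semicont} is the associated graded complex of the one computing the left side. The inequality follows.

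Let $n>0$ be minimal with $K_n\neq0$. Then $0\ne V\cdot K_n\subseteq K_0$, so $n=n_i$ for some $i$. As $V_i^*$ is simple, $K_n=V_i^*$. Therefore $K$ contains $N^\vee$, where $N=\toba(V_i)$, and $K$ is an algebra in ${}_{N^\vee}\cY(B)_{N^\vee}$. Let $Q'$ be the corresponding algebra in $\cY(\toba(R_iV))$, see Lemma \ref{le:reflection}. We check three properties.

\smallbreak
$\circ$ $\dim Q'=\dim K^N=\dim Q/\dim N$, by the fundamental theorem of Hopf modules.

\smallbreak
$\circ$ The invariants of $Q'$ are $\ku$, since for $X\in\cY$ we have
$$\Hom_{N^\vee\text{-}N^\vee}(X\ot N^\vee,K)\subseteq\Hom_{\cY(B)}(X,K)=\Hom_\cY(X,\uno).$$

$\circ$ The $K$-bimodules in $\cY(B)$ are the same as the $K$-bimodules in ${}_{N^\vee}\cY(B)_{N^\vee}$. As the equivalence is over $\cY$, we get
$$\Ext^1_{K\text{-}K}(K,X\ot K)\simeq\Ext^1_{Q'\text{-}Q'}(Q',X\ot Q').$$

The inductive hypothesis provides a sequence $\mathbf i'$ for $Q'$. By \eqref{eq:semicont}, the sequence $\mathbf i=(i,\mathbf i')$ works for $Q$.
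\end{proof}

\subsection{The conjugacy theorem}

\

Let $H'$ be another semisimple Hopf algebra, $\cY'$ its category of Yetter-Drinfeld modules and $V'\in\cY'$.

\begin{prop}\label{prop:context}
Consider a Morita context between $\cA=\Rep(\toba(V)\#H)$ and $\cA'=\Rep(\toba(V')\#H')$, and let $\Phi:\cY\to\cY'$ be induced by $\cM_0$. For a simple $M\in\cM$, set
$$\delta=\frac{\dim(M\ot M^*)}{\dim\soc(M\ot M^*)}.$$
Then $\delta=d(w)$ for some $w$. Moreover, there is a sequence $\mathbf i$ such that $\delta=d(\mathbf i)$ and $V'\simeq\Phi(R_{\mathbf i}V)$.
\end{prop}

\begin{proof}
Pass to the new context in the proof of Theorem \ref{thm:chevalley}, and identify ${}_A\cC_A$ with $\cC'=\Rep H'$ by means of $F$. By Lemma \ref{le:transport}, ${}_A\cA_A$ becomes $\Rep(\toba(\Phi V)\#H')$. We may therefore assume that $H=H'$ and that $\Phi$ is the identity. By \eqref{eq:free} and \eqref{eq:half}, the functor $X\mapsto X\ot M$ is now an equivalence $\cC\to\cM_0$, and there are natural isomorphisms $\tau_X:M\ot X\to X\ot M$, $X\in\cC$, compatible with tensor products. By (M1) and (M2), the algebra $Q=M\ot M^*$ has socle $\ku$ and dimension $\delta$.

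Embed $\cC$ diagonally in $\cG$, and let $\widetilde\cG$ be the relative center. Its objects are the objects of $\cG$ endowed with a half-braiding with $\cC$. This is a finite multitensor category with diagonal components $\cY(\toba(V))$ and $\cY(\toba(V'))$. It is indecomposable, since it contains $(M,\tau)$. Thus $Q$ is an algebra in $\cY(\toba(V))$ with invariants $\ku$, and Proposition \ref{prop:algebra} applies. It gives $w$ and $\mathbf i$ with $\delta=d(w)=d(\mathbf i)$.

For $X\in\cY$, the map $\tau_X$ is a morphism in $\widetilde\cG$, by the naturality of $\tau$ with respect to the half-braiding of $X$. Hence the equivalence (M1) for $\widetilde\cG$ sends $X$ to the bimodule $X\ot Q$. By \eqref{eq:ext},
$$\dim\Hom_\cY(V',X)=\dim\Ext^1_{Q\text{-}Q}(Q,X\ot Q)\le\dim\Hom_\cY(R_{\mathbf i}V,X)$$
for all $X\in\cY$. So $V'$ is a direct summand of $R_{\mathbf i}V$. In particular, the length of $V'$ is at most that of $V$. By symmetry the lengths are equal, and $V'\simeq R_{\mathbf i}V$.
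\end{proof}

\begin{thm}\label{thm:conjugacy}
The Hopf algebras $\toba(V)\#H$ and $\toba(V')\#H'$ are Morita equivalent if and only if $V'\simeq\Phi(R_{\mathbf i}V)$ for some sequence $\mathbf i$ and some braided equivalence $\Phi:\cY\to\cY'$.
\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{prop:context}. It is sufficient because the braided category $\YD(\toba(V))$ depends only on the pair $(\cY,V)$ and is invariant under reflections.
\end{proof}

\begin{Rem}
The theorem also decides when cocycle deformations of such bosonizations are Morita equivalent. By \cite{AnG}, this covers all \fd{} pointed Hopf algebras with abelian group. It covers as well the Hopf algebras of \cite{AV} and \cite{GV}.
\end{Rem}

\section{Simple and projective modules over central liftings}\label{sect:modules}

\subsection{Central liftings}

\

\begin{Def}
A \emph{central lifting} of $\toba(V)\#H$ is a Hopf algebra $U$ with bijective antipode, together with a central Hopf subalgebra $Z$, such that $U$ is a finitely generated $Z$-module and $U/UZ^+\simeq\toba(V)\#H$. For $\gamma$ in the group $\Gamma=\Alg(Z,\ku)$, the \emph{fiber} at $\gamma$ is $U_\gamma=U/U\ker\gamma$.
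\end{Def}

The model is the quantum Borel algebra at a root of unity \cite{DL,DP}. Every simple $U$-module factors through a unique fiber. If $\dim U<\infty$, then $U=\prod_\gamma U_\gamma$.

The fibers are non-zero by Nakayama's lemma. The Galois map $U_\gamma\ot U_\gamma\to U_\gamma\ot U_e$ is bijective, so $\dim U_\gamma=\dim\toba(V)\dim H$. The category $\bigoplus_\gamma\Rep U_\gamma$ is a tensor category graded by $\Gamma$. In particular,
\begin{equation}\label{eq:context}
\begin{pmatrix}\Rep U_e&\Rep U_\gamma\\ \Rep U_{\gamma^{-1}}&\Rep U_e\end{pmatrix}
\end{equation}
is a Morita context, to which the preceding sections apply. Let $P(M)$ denote the projective cover of a simple $U_\gamma$-module $M$.

\begin{thm}\label{thm:central}
Let $U$ be a central lifting of $\toba(V)\#H$ and let $\gamma\in\Gamma$.
\begin{itemize}
\item[(a)] The semisimple $U_\gamma$-modules form an invertible bimodule category over $\Rep H$.
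\item[(b)] There is an element $w$ of the Weyl groupoid of $V$ such that
$$\dim (U_\gamma/\rad U_\gamma)=d(w)\dim H$$
and, for every simple $U_\gamma$-module $M$,
$$(\dim M)^2=d(w)\dim\soc(M\ot M^*),\qquad \frac{\dim P(M)}{\dim M}=\frac{\dim\toba(V)}{d(w)}.$$
\item[(c)] Let $H=\ku^G$. There is an abelian normal subgroup $C$ of $G$ such that the simple $U_\gamma$-modules form one orbit $G/C$ under tensoring with the simple $H$-modules. They all have dimension $\sqrt{|C|\,d(w)}$.
\end{itemize}
\end{thm}

\begin{proof}
(a) is Theorem \ref{thm:chevalley} for the context \eqref{eq:context}.

(b) Fix $M$ and let $A=\soc(M\ot M^*)$. By Proposition \ref{prop:context}, $(\dim M)^2=d(w)\dim A$ for some $w$. In the Grothendieck group of $\Rep U_\gamma$ consider
$$\sum_{M'}\dim M'\,[M'],\qquad \sum_{M'}\dim P(M')\,[M'],\qquad [H\ot M],$$
where $M'$ runs over the simple modules and $H$ is the regular $H$-module. Each of them is an eigenvector of every $X\in\Rep H$, with eigenvalue $\dim X$. For the first, this follows from $[X\ot M':M'']=[X^*\ot M'':M']$. For the second, use in addition that $X^*\ot P(M'')$ is the projective cover of $X^*\ot M''$, by adjunction and Lemma \ref{le:stable}. For the third, use $X\ot H\simeq H^{\dim X}$.

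By Lemma \ref{le:transitive} and the Frobenius-Perron theorem, the three vectors are proportional. The coefficient of $[M]$ in the third is $\dim A$, by (M1). Taking dimensions, we obtain
$$\dim H\dim M=\frac{\dim A}{\dim M}\sum_{M'}(\dim M')^2.$$
So $\sum_{M'}(\dim M')^2=d(w)\dim H$; in particular, $d(w)$ does not depend on $M$. The last formula follows because $\sum_{M'}\dim M'\dim P(M')=\dim U_\gamma$.

(c) By Lemma \ref{le:transitive}, tensoring on the left and on the right gives two commuting transitive actions of $G$ on the simple modules. Hence all simple modules have the same left stabilizer $C$, which is therefore normal. By (M1), $A$ is a twisted group algebra of $C$, and (b) gives the dimension. The $A$-bimodules supported on $C$ form a fusion subcategory of ${}_A\cC_A$ equivalent to $\Rep C$. But ${}_A\cC_A\simeq\Rep\ku^G$ is pointed, so $C$ is abelian. The same holds for the right action.
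\end{proof}

\subsection{Case $V$ simple}

\

Let $J$ be the ideal of relations of $\toba(V)$, and let $m$ be the largest degree of a minimal homogeneous generator of $J$. The quotient $R$ of $T(V)$ by the relations of degree $<m$ is a graded Hopf algebra in $\cY$. The image $P$ of $J^m$ in $R$, where $J^m$ is the component of degree $m$, consists of primitive elements, and $\toba(V)=R/(P)$.

\begin{Def}
An \emph{invariant top relation} is an element $0\ne z\in P$, together with a decomposition $P=\ku z\oplus P'$ in $\cY$, such that $\ku z\simeq\uno$. For $t\in\ku$ we set $E_t=R/(P',\,z-t)$.
\end{Def}

Since $z$ braids trivially with $V$, the elements $zx-xz$, $x\in V$, are primitive of degree $m+1$. Let $\widetilde B$ be the quotient of $R$ by these elements and by $P'$. In the Hopf algebra $U=\widetilde B\#H$, the element $z$ is central, primitive and non-zero, so $Z=\ku[z]$ is a polynomial algebra. By the graded Nakayama lemma, $U$ is finitely generated over $Z$. Thus $U$ is a central lifting, with $\Gamma=(\ku,+)$ and $U_t=E_t\#H$. In particular, $\dim E_t=\dim\toba(V)$.

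\begin{thm}\label{thm:semisimple}
Assume that $V$ is simple and has an invariant top relation. Then $E_t$ and $E_t\#H$ are semisimple for all $t\neq0$.
\end{thm}

\begin{proof}
By Lemma \ref{le:stable}, $\rad E_t$ is a subobject in $\cY$. As $H$ is semisimple, $\rad U_t=(\rad E_t)\#H$. So Theorem \ref{thm:central} gives $\dim(E_t/\rad E_t)=d(w)$. Since $V$ is simple, $d(w)$ is $1$ or $\dim\toba(V)$.

Suppose that $d(w)=1$. Then the projection $E_t\to E_t/\rad E_t=\ku$ is an algebra map in $\cY$. It vanishes on $V$, because $V$ is simple and $V\not\simeq\uno$. Hence it vanishes on $z$, which contradicts $t\ne0$. Therefore $\rad E_t=0$.
\end{proof}

\begin{cor}\label{cor:groups}
Assume moreover that $V$ is a Yetter-Drinfeld module over a finite group $G$, and let $t\ne0$. There is an abelian normal subgroup $C$ of $G$ such that $E_t$ has $[G:C]$ simple $G$-graded modules, all of dimension $\sqrt{|C|\dim\toba(V)}$. If $C$ is cyclic, then
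$$E_t\simeq M(n,\ku)^{|C|},\qquad n^2=\dim\toba(V)/|C|.$$
\end{cor}

\begin{proof}
Take $H=\ku^G$, so that the $U_t$-modules are the $G$-graded $E_t$-modules. The first claim is Theorem \ref{thm:central} (c), applied to the side on which $G$ acts by shifting the grading.

Let $M$ be a simple graded module. Every simple graded module is a shift of $M$, so $M$ is a generator of $\Rep E_t$. The algebra $\End_{E_t}M$ is the direct sum of the spaces of graded maps from $M$ to its shifts. It is a twisted group algebra of $C$, isomorphic to $\ku^{|C|}$ when $C$ is cyclic. Moreover $M$ is free over it, because $C$ permutes the degrees freely. Thus $E_t$ has $|C|$ simple modules, all of the same dimension.
\end{proof}

In particular, if $G$ has no non-trivial abelian normal subgroup, then $\dim\toba(V)$ must be a perfect square.

\subsection{Transpositions and affine racks}\label{subsect:examples}

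\

Let $V_n$ be the Yetter-Drinfeld module over $\Sn_n$ with basis $x_{(ij)}$, where $x_{(ij)}$ has degree $(ij)$ and $g\cdot x_{(ij)}=\operatorname{sgn}(g)\,x_{g(ij)g^{-1}}$. For $n=3,4,5$, the algebra $\toba(V_n)$ is quadratic, of dimension $12$, $576$ and $8294400$ respectively \cite{MS,Gr}. The element $\sum x_{(ij)}^2$ is an invariant top relation. Up to rescaling, $E_t$ with $t\ne0$ is presented by
\begin{gather*}
x_{(ij)}^2=1,\qquad x_{(ij)}x_{(kl)}+x_{(kl)}x_{(ij)}=0,\\
x_{(ij)}x_{(ik)}+x_{(ik)}x_{(jk)}+x_{(jk)}x_{(ij)}=0,
\end{gather*}
for distinct $i,j,k,l$. The same applies, with the usual signs, to the Fomin-Kirillov algebras for $n\le5$. For $n\ge6$ these Nichols algebras have infinite dimension \cite{A+}.

Next let $q=5$ or $7$, let $\omega$ be a generator of $\F_q^\times$, and consider the affine rack $\Aff(\F_q,\omega)$ with constant cocycle $-1$. It is realized by a simple Yetter-Drinfeld module over $G_q=\F_q\rtimes\F_q^\times$. The Nichols algebra has dimension $1280$, respectively $326592$. It is presented by quadratic relations and one more relation $z$ of degree $q-1$, which spans the trivial Yetter-Drinfeld module over $G_q$. See \cite{AG,Gr,GV}.

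\begin{cor}\label{cor:table}
All these deformations $E_t$, $t\ne0$, are semisimple. Their structure in the following cases is:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c}
rack & $\dim\toba(V)$ & $|C|$ & dim. of simple graded modules & $E_t$\\ \hline
transpositions in $\Sn_3$ & $12$ & $3$ & $6$ & $M(2,\ku)^3$\\
transpositions in $\Sn_5$ & $8294400$ & $1$ & $2880$ & $M(2880,\ku)$\\
$\Aff(\F_5,\omega)$ & $1280$ & $5$ & $80$ & $M(16,\ku)^5$\\
$\Aff(\F_7,\omega)$ & $326592$ & $7$ & $1512$ & $M(216,\ku)^7$
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:semisimple} and Corollary \ref{cor:groups}. The only abelian normal subgroup of $\Sn_5$ is trivial. In the other three cases $\dim\toba(V)$ is not a square, so $C\ne1$, and the group has just one non-trivial abelian normal subgroup.
\end{proof}

The first row agrees with \cite{HV}. For $\Sn_4$, compare \cite{AH}.

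The copointed liftings attached to these affine racks were classified in \cite{GV}, for every finite group $G$ carrying a principal realization. The quadratic relations are not deformed. In a non-graded lifting, $z$ has degree $e\in G$ and satisfies
$$z=\lambda(1-\chi),$$
where $\lambda\in\ku^\times$ and $\chi\in\ku^G$ is a non-trivial character of $G$. This character is trivial on the subgroup $G'$ generated by the support of $V$. For the tetrahedron rack, the analogue of the next result is in \cite{PV1}.

\begin{cor}
The simple modules over such a lifting are $|\ker\chi|$ modules of dimension $1$, and $(|G|-|\ker\chi|)/q$ projective modules. The latter have dimension $80$ if $q=5$, and $1512$ if $q=7$.
\end{cor}

\begin{proof}
The group $G'$ is a central extension of $G_q$ generated by one conjugacy class. Since $z$ has degree $e$, the abelianization of $G'$ has order $q-1$, as does that of $G_q$. The Sylow subgroups of $G_q$ are cyclic, so its Schur multiplier is trivial. Hence $G'=G_q$.

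The characteristic functions of the cosets $G'g$ are central idempotents of the lifting. The modules over the corresponding factor are the $G_q$-graded $E_t$-modules, with $t=\lambda(1-\chi(g))$. If $t=0$, we get $|G_q|$ simple modules of dimension 1. If $t\ne0$, we apply Corollary \ref{cor:table}.
\end{proof}

\section{On the simple modules over the Drinfeld double}\label{sect:double}

The modules over the Drinfeld double of $\toba(V)\#H$ are the objects of $\YD(\toba(V))$. The same category arises from any cocycle deformation of $\toba(V)\#H$. We now show that the semisimplicity of the fibers forces a symmetry of its simple objects.

\begin{thm}\label{thm:double}
Assume that $V$ is simple and has an invariant top relation. There is a braided autoequivalence $\Phi$ of $\cY$ such that $\Phi(V^*)\simeq V$ and such that, for every simple object $L=L^0\oplus\dots\oplus L^n$ of $\YD(\toba(V))$,
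$$\Phi(L^{n-k})\simeq L^k,\qquad 0\le k\le n.$$
In particular, $\Phi$ sends the lowest weight of $L$ to its highest weight, and the Hilbert series of $L$ is palindromic.
\end{thm}

\begin{proof}
Let $\cA=\Rep U_0$ and $\cC=\Rep H$. Let $\cG$ be the context \eqref{eq:context} for the fiber at $t=1$. By Theorem \ref{thm:semisimple}, $\cM=\Rep U_1$ is semisimple and $\delta=\dim\toba(V)$. Let $\Phi$ be induced by $\cM_0=\cM$. The sequence $\mathbf i$ of Proposition \ref{prop:context} satisfies $d(\mathbf i)=\dim\toba(V)$, so it has length one. Hence $V\simeq\Phi(V^*)$.

Let $u_t$ be the autoequivalence of $\cZ(\cA)$ induced by $\Rep U_t$. Since $\bigoplus_t\Rep U_t$ is a graded extension of $\cA$, we have $u_su_t\simeq u_{s+t}$ \cite{DN}. Thus $(\ku,+)$ acts on the finite set of isomorphism classes of simple objects of $\cZ(\cA)$. This group is divisible, so the action is trivial. By (M3), there is a simple object $\mathbf L\in\cZ(\cG)$ both of whose components are $L$. Its half-braiding gives an isomorphism $L\ot-\simeq-\ot L$ of bimodule endofunctors of $\cM$.

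Let $S=L^n$ and $T=L^0$. The inclusion $S\to L$ and the projection $L\to T$ are morphisms in $\cA$ that respect the half-braidings with $\cC$. So the composition
$$\varphi_M:S\ot M\longrightarrow L\ot M\simeq M\ot L\longrightarrow M\ot T,\qquad M\in\cM,$$
is a morphism of $\cC$-bimodule functors.

We claim that $\varphi\neq0$. The left adjoint of the forgetful functor $\cZ(\cG)\to\cG$ sends $S$ to the coend $\int^{Y\in\cG}Y^*\ot S\ot Y$, see \cite{BV}. The inclusion of $S$ in the first component of $\mathbf L$ induces a non-zero map from this coend to $\mathbf L$. It is surjective, because $\mathbf L$ is simple. The second diagonal component of the coend is the coend over $\cM$. As $\cM$ is semisimple, this component is $\bigoplus_MM^*\ot S\ot M$, with $M$ running over the simple objects. Consequently $M^*\ot S\ot M\to L\to T$ is non-zero for some $M$. This map is adjoint to $\varphi_M$, and the claim follows.

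By Theorem \ref{thm:chevalley} and (M3), $\varphi$ corresponds to a non-zero morphism $\Phi(S)\to T$ in $\cY$. Both objects are simple, so $\Phi(L^n)\simeq L^0$.

Finally, the reflection equivalence $\YD(\toba(V))\to\YD(\toba(V^*))$ shows that the $k$-th component of $L_{V^*}(L^n)$ is $L^{n-k}$. Applying $\Phi$, we see that the $k$-th component of $L_{\Phi(V^*)}(\Phi(L^n))\simeq L_V(L^0)=L$ is $\Phi(L^{n-k})$.
\end{proof}

\begin{Rem}
The theorem applies to all the Nichols algebras of Subsection \ref{subsect:examples}. For $V_3$, that is, for the common Drinfeld center of the 72-dimensional Hopf algebras of \cite{AV}, it accounts for the symmetry observed in \cite{PV3}.
\end{Rem}

\end{document}
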